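\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Lthm}{Theorem}
\renewcommand{\theLthm}{\Alph{Lthm}}
\theoremstyle{definition}
\newtheorem{setup}[thm]{Set-up}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\bV}{\mathbb V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\pH}{{}^{\mathfrak p}\mathcal H}
\DeclareMathOperator{\MTM}{MTM}
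\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rat}{rat}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\var}{var}

\begin{document}
\title{Harmonic metrics on a fibre and the Decomposition theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a proper holomorphic map from a K\"ahler manifold, we prove the Relative Hard Lefschetz Theorem and the Decomposition Theorem near a fibre, for every local system that carries a harmonic metric on that one, possibly singular, fibre. Earlier results require such a metric on the total space. If the fibre is normal, it suffices that the local system be semisimple on it.

For general fibres semisimplicity is not enough, and we prove that our hypothesis is the exact one. A local system on a singular projective variety carries a harmonic metric if and only if the Decomposition Theorem holds for all harmonic twists of its pullbacks.
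\end{abstract}
\maketitle

\section*{Introduction}

The Relative Hard Lefschetz Theorem is a local statement on the target of a map, and so is the splitting of a perverse sheaf into intersection complexes. For semisimple local systems, however, both are proved under global hypotheses. In \cite[Theorem C]{WY}, Wei and Yang take a semisimple local system on a smooth projective variety. The more general theorems of Sabbah \cite{Sabbah} and Mochizuki \cite{M07,M22} need a pluriharmonic metric on the total space, at least over an open subset of the target.

Such a metric often fails to exist, even for a smooth family. Take a non-isotrivial family of elliptic curves over a disc and a non-unitary character of its fundamental group. A pluriharmonic metric would give a closed holomorphic one-form that is non-zero on the fibres. Its periods would be constant, which is impossible. Each fibre nevertheless has its own harmonic metric. This paper shows that a metric on a single fibre is sufficient, and in a precise sense necessary.

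Let $\cV$ be a complex local system on a reduced complex space $Z$. A \emph{harmonic metric} on $\cV$ is a family $h=(h_x)_{x\in Z}$ of Hermitian inner products on the stalks whose pullback under every holomorphic map from a manifold to $Z$ is smooth and pluriharmonic. We call $\cV$ \emph{harmonic} if it has one. On a compact K\"ahler manifold, this is equivalent to semisimplicity \cite{Corlette,Simpson92}.

We call a perverse sheaf on a complex manifold $X$ \emph{pure} if it underlies a polarizable pure twistor $\mathcal D$-module that is regular and purely imaginary. Examples are $\C_X[\dim X]$, intersection complexes of polarizable variations of Hodge structure, and restrictions of semisimple algebraic perverse sheaves to open subsets \cite{M07}. We write $f_*$ for the derived direct image.

\begin{Lthm}\label{A}
Let $f:X\to Y$ be a holomorphic map from a K\"ahler manifold to a complex space, and let $\eta$ be the K\"ahler class. Let $K$ be a pure perverse sheaf on $X$ whose support $S$ is proper over $Y$, and let $\cV$ be a local system on $S$. Suppose that $\cV$ is harmonic on the reduced fibre $S_y$ over one point $y\in Y$. Then the following hold over a neighborhood of $y$.
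\begin{enumerate}
\item[(i)] (Relative Hard Lefschetz Theorem) For all $\ell\ge0$,
\[\eta^\ell:\pH^{-\ell}(f_*(K\otimes\cV))\xrightarrow{\ \sim\ }\pH^{\ell}(f_*(K\otimes\cV)).\]
\item[(ii)] (Decomposition Theorem) $f_*(K\otimes\cV)\cong\bigoplus_\ell\pH^\ell(f_*(K\otimes\cV))[-\ell]$.
\item[(iii)] Each $\pH^\ell(f_*(K\otimes\cV))$ is a direct sum of intersection complexes of local systems.
\end{enumerate}
If $\cV$ is harmonic on every fibre, these statements hold over $Y$.
\end{Lthm}

Projective morphisms of singular spaces are included, by embedding the source locally over $Y$ in the product of a ball and a projective space. The local systems in (iii) need not be semisimple. This already fails for the constant sheaf on a degeneration of elliptic curves over a disc.

For a large class of fibres the hypothesis is purely topological.

\begin{Lthm}\label{B}
In Theorem \ref{A}, suppose that $S_y$ is locally irreducible, for example normal. Then (i)--(iii) hold near $y$ as soon as $\cV|_{S_y}$ is semisimple.
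\end{Lthm}

In particular, let $X\to\Delta$ be a K\"ahler degeneration over a disc, with $X$ smooth and $X_0$ normal. For every semisimple local system $\cV$ on $X_0$, the image of $H^k(X_0,\cV)\to H^k(X_t,\cV)$ is the space of monodromy invariants. Here and below, a local system on a compact fibre is identified with its extension to a small neighborhood.

One would like to remove local irreducibility from Theorem \ref{B}. This is impossible: Example \ref{ex1} is a counterexample of rank one on an irreducible nodal curve, and in Example \ref{ex2} Relative Hard Lefschetz fails for a simple local system. The last theorem shows that the obstruction is exactly the absence of a harmonic metric.

\begin{Lthm}\label{C}
Let $\cV$ be a local system on a projective variety $Z$, possibly singular and reducible. The following are equivalent.
\begin{enumerate}
\item[(a)] $\cV$ is harmonic.
\item[(b)] For all $f,K,y$ as in Theorem \ref{A}, all holomorphic maps $a:S_y\to Z$ and all harmonic local systems $\cW$ on $S_y$, statements (i)--(iii) hold near $y$ for $a^*\cV\otimes\cW$.
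\item[(c)] Let $X\to\Delta$ be any family of projective curves with $X$ smooth and $X_0$ reduced and nodal. For all $a:X_0\to Z$ and all harmonic $\cW$ on $X_0$, every monodromy invariant class in $H^1(X_t,a^*\cV\otimes\cW)$ comes from $X_0$.
\end{enumerate}
\end{Lthm}

The twist by $\cW$ cannot be omitted. Without it, (c) is invariant under field automorphisms of $\C$. Condition (a) is not, since a character on a nodal cubic is harmonic only if it is unitary.

We briefly recall the earlier work. The Decomposition Theorem is due to Beilinson, Bernstein, Deligne and Gabber \cite{BBD}, with Hodge-theoretic proofs by Saito \cite{Saito} and by de Cataldo and Migliorini \cite{DM}. Sabbah \cite{Sabbah} proved it for semisimple local systems, and Wei and Yang \cite{WY} gave a proof without twistor $\mathcal D$-modules. Mochizuki proved Kashiwara's conjecture \cite{M07,M11} and treated regular pure twistor $\mathcal D$-modules on K\"ahler manifolds \cite{M22}. When the metric on $\cV$ extends pluriharmonically to a neighborhood of the fibre, Theorem \ref{A} follows from \cite{M22}.

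On singular spaces, Simpson \cite{Simpson11} and Pridham \cite{Pridham} constructed mixed twistor structures for local systems that are semisimple on each term of a simplicial resolution. Example \ref{ex1} satisfies that condition. Chiarellotto, Coleman, Di Proietto and Iovita \cite{CCDI} showed that the $p$-adic invariant cycle theorem for curves can fail for unipotent coefficients.

\begin{remark}
Let us separate the new ingredients from the borrowed ones.
\begin{enumerate}
\item[(I)] Unlike \cite{WY}, we use twistor $\mathcal D$-modules. The difficulty is that a harmonic metric on a singular fibre need not extend to an ambient manifold, even locally, so there is no $\cO$-module with which to tensor. We construct the tensor product in Theorem \ref{twist}, using Beilinson's gluing \cite{Beilinson} in the form developed in \cite{M15}.
\item[(II)] The direct image is not known to be a twistor $\mathcal D$-module. We put twistor structures only on its iterated nearby cycles at $y$. The spectral sequence argument applied to them is Saito's \cite[\S5.3]{Saito}.
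\item[(III)] For Theorem \ref{C} we minimize a function in the manner of Kempf and Ness \cite{KN}. A minimum that is not a harmonic metric is converted into a null vector of a twisted graph Laplacian, an operator studied in \cite{Kenyon}.
\end{enumerate}
\end{remark}

\subsubsection*{Structure of the paper}
In \S\ref{s1} we study harmonic local systems on singular spaces and construct the twisting functor. In \S\ref{s2} we prove Theorems \ref{A} and \ref{B}. In \S\ref{s3} we give the counterexamples and prove Theorem \ref{C}.

\section{Harmonic local systems on singular spaces}\label{s1}

\subsection{Harmonic metrics}
Pullbacks, duals, direct sums and tensor products of harmonic local systems are harmonic. We use the following facts on a compact K\"ahler manifold \cite{Corlette,Simpson92}. The adjoint of a flat morphism between harmonic bundles is flat. If $h$ is one harmonic metric, the others are exactly the $h(b\,\cdot,\cdot)$ with $b$ flat, self-adjoint and positive.

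\begin{lemma}\label{one}
Let $a:T\to Z$ be a proper surjection from a manifold. A family $h=(h_x)_{x\in Z}$ is a harmonic metric if $a^*h$ is smooth and pluriharmonic.
\end{lemma}

\begin{proof}
Since $a$ is a quotient map, $h$ is continuous. Let $b:T'\to Z$ be a map from a manifold. Resolve $T\times_ZT'$ and apply Sard's theorem. This shows that $b$ lifts locally to $T$ outside a nowhere dense analytic subset $A$, so $b^*h$ is pluriharmonic off $A$.

On a small ball, view $b^*h$ as a map to $GL_r(\C)/U(r)$. Let $h'$ be the harmonic map with the same boundary values; it exists by \cite{Hamilton} and uniform approximation of the boundary data. The distance between the two maps is continuous and subharmonic off $A$. It is therefore subharmonic, and so it vanishes. Thus $b^*h$ is smooth, and it is pluriharmonic by continuity.
\end{proof}

\begin{lemma}\label{normal}
Let $Z$ be a compact, locally irreducible analytic subset of a K\"ahler manifold. Every semisimple local system $\cV$ on $Z$ is harmonic.
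\end{lemma}

\begin{proof}
Choose a resolution $a:T\to Z$ with $T$ compact K\"ahler. Its fibres are connected, so it is surjective on fundamental groups. Hence $a^*\cV$ is semisimple and has a harmonic metric. On $a^{-1}(x)$ the local system is trivial. For $0\ne v\in\cV_x$, the function $\log|v|^2$ is plurisubharmonic on this compact connected space, hence constant. So the metric descends to $Z$, and Lemma \ref{one} applies.
\end{proof}

Fix a harmonic metric $h$ on $\cV$. On a manifold $T$ mapping to $Z$, write the flat connection as $\nabla^u+\theta+\theta^\dagger$, with $\nabla^u$ unitary. The connections
\[\nabla^u+\lambda^{-1}\theta+\lambda\theta^\dagger,\qquad\lambda\in\C^*,\]
are flat. Together they define a local system $\bV_T$ of $\cO(\C^*)$-modules on $T$, with stalks $\cV_p\otimes\cO(\C^*)$. For $|\lambda|=1$, the pairing $h(u(\lambda),v(-\lambda))$ is flat.

This construction commutes with pullback. Take for $T$ a resolution of $Z$. The identity on stalks identifies the two pullbacks of $\bV_T$ to $T\times_ZT$, as one checks on a resolution of that space. Local systems descend along proper surjections, so we obtain a local system $\bV$ on $Z$ with a flat pairing. Its stalks are $\cV_x\otimes\cO(\C^*)$, and its specialization at $\lambda=1$ is $\cV$. For any manifold $T'\to Z$ it pulls back to $\bV_{T'}$, as one checks on a resolution of $T\times_ZT'$.

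\subsection{Results on twistor $\mathcal D$-modules}\label{facts}
An $\cR$-triple $\cT=(\cM',\cM'',C)$ on a manifold $X$ consists of two $\cR$-modules on $X\times\C_\lambda$ and a sesquilinear pairing defined over $|\lambda|=1$. The Hermitian adjoint $\cT^*$ exchanges the two modules. We write $\cT^\circ$ for the restriction to $X\times\C^*$, which retains the pairing. Signs and half-integral Tate twists are as in \cite{Sabbah}.

Let $\MTM(X)$ be the category of mixed twistor $\mathcal D$-modules whose graded pieces are regular and purely imaginary. For (T1)--(T4), see \cite[Chapters 3, 4]{Sabbah}, \cite{M07} and \cite[Chapters 4, 7, 10, 11]{M15}.

\begin{enumerate}
\item[(T1)] $\MTM(X)$ is abelian, morphisms are strict for the weight filtration $W$, and the underlying modules have no $\cO_{\C}$-torsion. The functor $\rat(\cT)=\mathrm{DR}(\cM''/(\lambda-1)\cM'')$ to perverse sheaves is exact and faithful. Objects supported at a point are mixed twistor structures. The category is stable under adjoints, under projective direct images $a^i_\dagger$, and under tensor product with the smooth triple $\mathbf V_X$ of a harmonic bundle. One has $\mathbf V_X^\circ=\cO\otimes\bV_X$.

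\item[(T2)] A holomorphic function $g$ gives exact functors on $\MTM(X)$: the nearby cycles $\psi_{g,\alpha}$, their unipotent part $\psi_g$, the unipotent vanishing cycles $\phi_g$, and the maximal extension $\Xi_g$. They commute with $\rat$, adjoints, $a^i_\dagger$ and $\otimes\mathbf V_X$. The functors $\psi_g$ and $\Xi_g$ depend only on the localization $\cT(*g)$. The object $\cT$ is naturally the cohomology of
\begin{equation}\label{glue}
\psi_g\cT\longrightarrow\Xi_g\cT\oplus\phi_g\cT\longrightarrow\psi_g\cT,
\end{equation}
with Tate twists omitted. All of this is defined on each $\cR$-module by $V$-filtrations, locally in $\lambda$. It is therefore also functorial for morphisms $\cT_1^\circ\to\cT_2^\circ$.

\item[(T3)] Let $\cT$ have support $S$ of dimension $d$. Locally on $X$ there are a function $g$ with $\dim S\cap\{g=0\}<d$, a projective map $a:T\to S$ from a manifold, and $\cT'\in\MTM(T)$ with the following properties. The map $a$ is an isomorphism over $g\neq0$. The set $D=\{g\circ a=0\}$ is a normal crossing divisor. The modules of $\cT'(*D)$ are locally free over $\cO_{T\times\C}(*D)$. Finally, $\cT(*g)=(a^0_\dagger\cT')(*g)$.

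\item[(T4)] Pure objects decompose by strict support. Suppose $\cT$ is polarized of weight $w$. After a Tate twist, $\psi_{g,\alpha}\cT$ and $\phi_g\cT$ are \emph{polarized Lefschetz modules} of weight $w$. This means that $W_{w+k}$ is the monodromy filtration $M_k(N)$ of the nilpotent operator $N$, and that the induced Hermitian duality polarizes the primitive parts. The maps $\can$ and $\var$ between $\psi_g\cT$ and $\phi_g\cT$ are adjoint, both composites equal $N$, and each sends $M_k$ to $M_{k-1}$.

\item[(T5)] Let $\cT$ be polarized of weight $w$, with compact support in a K\"ahler manifold $X$. Its direct images $H^i(X,\cT)$ to a point are pure twistor structures of weight $w+i$. Their sum satisfies Hard Lefschetz for the K\"ahler class, and the primitive parts are polarized by the induced duality \cite[Theorem 1.7]{M22}. For projective $f$ and a relatively ample class we need only \cite[Theorem 6.1.1]{Sabbah}.
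\end{enumerate}

We also use two statements of linear algebra \cite[\S2.1]{Sabbah}, whose Hodge versions are in \cite{Saito,GN}. A graded sum of pure twistor structures with commuting Lefschetz operators is \emph{polarized Lefschetz} if each operator satisfies Hard Lefschetz and the joint primitive parts are polarized.

\begin{enumerate}
\item[(L1)] Let $(H,N,\eta)$ be bigraded and polarized Lefschetz. Let $d$ be a self-adjoint differential of the bidegree of $d_1$ in a weight spectral sequence, commuting with $N$ and $\eta$. Then $\Ker d/\im d$ is polarized Lefschetz.
\item[(L2)] Let $(H,N)$ and $(H',N)$ be polarized Lefschetz. Let $c:H\to H'$ and $v:H'\to H$ be adjoint morphisms of degree $-1$ with $vc=N$ and $cv=N$. Then $H'=\im c\oplus\Ker v$.
\end{enumerate}

\subsection{Extending morphisms across $\lambda=0$}
A \emph{test} at $x\in X$ is a composite $\Psi$ of functors $\psi_{g_i}$ or $\phi_{g_i}$, where the $g_i$ are germs at $x$ with common zero set $\{x\}$. It is an exact functor to mixed twistor structures.

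\begin{lemma}\label{test}
Let $\cT_1,\cT_2\in\MTM(X)$, and let $u:\cT_1^\circ\to\cT_2^\circ$ be a morphism of filtered triples. Suppose that $\Psi(u)$ extends across $\lambda=0$ for every test at every point. Then $u$ extends uniquely to a morphism in $\MTM(X)$.
\end{lemma}

\begin{proof}
The modules, and their quotients by $W_k$, have no $\lambda$-torsion. So an extension is unique and respects $W$, and the question is local. Passing to $\cT=\cT_1\oplus\cT_2$, we may assume that $u$ is an endomorphism. We use induction on the dimension of the support. In dimension zero the conclusion is the hypothesis.

Choose $g,a,\cT'$ as in (T3). By Kashiwara's equivalence, the localization of $u$ comes from an endomorphism $u'$ of $\cT'(*D)^\circ$. In frames near a point of $T\times\{0\}$, it is given by matrices of functions defined for $0<|\lambda|<\epsilon$ and meromorphic along $D$.

Let $q\in T\setminus D$. Apply $\phi$ along coordinates normal to the support at $a(q)$, and then $\psi$ along the tangential coordinates. This test computes the restriction of $u'$ to $\{q\}\times\C^*$. Hence the Laurent coefficients of $u'$ of negative degree in $\lambda$ vanish off $D$, and so everywhere. Thus $u$ extends to $\cT(*g)$, and therefore $\psi_g(u)$ and $\Xi_g(u)$ extend.

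If $\Psi$ is a test at a point of $\{g=0\}$, so is $\Psi\circ\phi_g$. By induction, $\phi_g(u)$ extends. We have now extended the endomorphism induced by $u$ on the complex \eqref{glue}. Taking cohomology extends $u$.
\end{proof}

\subsection{The twisting functor}
Let $Z\subseteq X$ be a closed analytic subset carrying a harmonic local system $(\cV,h)$, and let $\cT\in\MTM(X)$ be supported on $Z$. Tensoring both modules with $\bV$, and the pairing with $h$, defines a filtered triple $\cT^\circ\otimes\bV$ on $X\times\C^*$. Near each $x\in Z$, flat sections give a canonical isomorphism
\[\tau_x:\cT^\circ\otimes\bV\cong\cT^\circ\otimes\cV_x.\]
Here $(\cV_x,h_x)$ is regarded as a polarized twistor structure of weight zero.

\begin{definition}
A \emph{model} for $\cT$ is a filtered triple $\cT_\cV$, locally in $\MTM$, together with a filtered isomorphism $(\cT_\cV)^\circ\cong\cT^\circ\otimes\bV$ satisfying the following condition. For every test $\Psi$ at every $x\in Z$, the map $\Psi(\tau_x)$ extends across $\lambda=0$ to an isomorphism $\Psi(\cT_\cV)\cong\Psi(\cT)\otimes\cV_x$.
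\end{definition}

This notion depends only on the restriction of $(\cV,h)$ to the support of $\cT$.

\begin{thm}\label{twist}
Every $\cT\in\MTM(X)$ supported on $Z$ has a unique model. The functor $\cT\mapsto\cT_\cV$ is exact, commutes with adjoints and Tate twists, and satisfies
\[\rat(\cT_\cV)=\rat(\cT)\otimes\cV.\]
It sends polarized pure objects of weight $w$ to polarized pure objects of weight $w$.
\end{thm}

\begin{proof}
\textbf{Step 1: functoriality.} Let $u:\cT_1\to\cT_2$ be a morphism between objects that have models. For a test $\Psi$ at $x$, the map $\Psi(u\otimes1_{\bV})$ is identified with $\Psi(u)\otimes1_{\cV_x}$, so it extends. By Lemma \ref{test}, $u\otimes1_{\bV}$ extends to a morphism of the models.

In particular, models are unique up to unique isomorphism, and local models glue. Since tests are exact, the kernel and cokernel of the extended morphism are models for $\Ker u$ and $\operatorname{Coker}u$. The extension condition concerns the two $\cR$-modules separately. So the adjoint, or a Tate twist, of a model is a model for the adjoint or the twist.

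\textbf{Step 2: the smooth case.} If $Z=X$, then $\cT\otimes\mathbf V_X$ is a model. Indeed, tests commute with $\otimes\mathbf V_X$. On an object supported at $x$, this functor is $\otimes\cV_x$, compatibly with $\tau_x$.

\textbf{Step 3: direct images.} Let $a:T\to X$ be a projective map from a manifold with image in $Z$, and let $\cT'\in\MTM(T)$. We claim that $a^0_\dagger(\cT'\otimes\mathbf V_T)$ is a model for $a^0_\dagger\cT'$. The isomorphism over $\C^*$ is the projection formula, since $a^*\bV=\bV_T$.

Let $\Psi$ be a test at $x$, and let $\Psi'$ be the same composite formed with the functions $g_i\circ a$. The object $\cN=\Psi'\cT'$ is supported on $F=a^{-1}(x)$. By (T2),
\[\Psi a^0_\dagger(\cT'\otimes\mathbf V_T)=a^0_\dagger(\cN\otimes\mathbf V_T).\]
On $F$, the pullback of $(\cV,h)$ is the constant local system $(\cV_x,h_x)$. By Step 2, both $\cN\otimes\mathbf V_T$ and $\cN\otimes\cV_x$ are models for $\cN$ with respect to it. By Step 1, the identification of these two objects over $\C^*$, which is induced by $\tau_x$, extends across $\lambda=0$. Applying $a^0_\dagger$ proves the claim.

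\textbf{Step 4: existence.} We work locally and use induction on the dimension of the support, the case of dimension zero being clear. Choose $g,a,\cT'$ as in (T3). The objects $\psi_g\cT$ and $\phi_g\cT$ have models by induction. The object $\Xi_g\cT=a^0_\dagger\Xi_{g\circ a}\cT'$ has one by Step 3. By Step 1, so does the cohomology $\cT$ of \eqref{glue}. Exactness follows from Step 1, and the formula for $\rat$ follows by setting $\lambda=1$.

\textbf{Step 5: polarizations.} Let $(\cT,\cS)$ be polarized of weight $w$. The weight filtration is determined over $\C^*$, so $\cT_\cV$ is locally a polarizable pure object of weight $w$. By Step 1, $\cS$ induces a Hermitian duality $\cS_\cV$ of $\cT_\cV$.

Being a polarization is a local condition, and we may assume that $\cT$ has strict support. The formula for $\rat$ shows that $\cT_\cV$ has the same strict support. On a dense smooth open subset of it, Step 3 gives $\cS_\cV=\cS\otimes h$, which is a polarization. Choose a local polarization $\cS_0$ of $\cT_\cV$ and write $\cS_\cV=\cS_0\circ u$. The automorphism $u$ is self-adjoint, and its eigenvalues are positive, as one sees at a general point. Its positive square root is a real polynomial in $u$ and carries $\cS_0$ to $\cS_\cV$. Hence $\cS_\cV$ is a polarization.
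\end{proof}

\section{The Decomposition Theorem}\label{s2}

\begin{setup}
We are in the situation of Theorem \ref{A}. Since the problem is local, we may assume that $Y$ is open in $\C^m$, with coordinates $t_1,\dots,t_m$, and that $y=0$. Put
\[f_j=t_j\circ f,\qquad S_j=S\cap\{f_1=\dots=f_j=0\},\qquad Z=S_m.\]
All objects on $X$ are germs along the compact set $Z$, and all objects on $Y$ are germs at $0$. We fix a harmonic metric on $\cV|_Z$.
\end{setup}

\subsection{Outline of the proof}
Iterated nearby and vanishing cycles turn a germ of perverse sheaf on $Y$ into a vector space, by an exact and faithful functor. For the perverse cohomology of $f_*(K\otimes\cV)$, this vector space is the cohomology of a perverse sheaf on $Z$ twisted by $\cV$. Theorem \ref{twist} gives it a twistor structure. We prove Hard Lefschetz and the Hodge--Riemann relations for it, one coordinate at a time, and then deduce Theorem \ref{A}.

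\subsection{Iterated nearby cycles}
Set $\Theta_g=\bigoplus_\alpha\psi_{g,\alpha}\oplus\phi_g$, normalized as in (T4). On $Y$, let $\Theta=\Theta_{t_m}\circ\dots\circ\Theta_{t_1}$.

\begin{lemma}\label{faithful}
The functor $\Theta$, from germs of perverse sheaves to vector spaces, is exact and faithful.
\end{lemma}

\begin{proof}
Each $\Theta_g$ is exact. It suffices to see that $\Theta_gP\ne0$ when $g(0)=0$ and $P$ is a simple germ, with support $B$. If $g$ vanishes on $B$, then $\phi_gP=P$. Otherwise, consider a general point of a component of $B\cap\{g=0\}$. The Milnor fibre there is homotopy equivalent to a non-empty finite set in the locus where $P$ is a shifted local system. So the nearby cycles are non-zero at such points, and these points accumulate at $0$.
\end{proof}

For $\cT\in\MTM(X)$ supported on $S_j$, the object $\Theta_{f_m}\cdots\Theta_{f_{j+1}}\cT$ is supported on $Z$. We may therefore define
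\[E_j^i(\cT)=H^i\bigl(X,(\Theta_{f_m}\cdots\Theta_{f_{j+1}}\cT)_\cV\bigr).\]
This is an $\cR$-triple on a point, with commuting nilpotent operators $N_{j+1},\dots,N_m$. The functor $E_j^\bullet$ is the direct image composed with exact functors that commute with adjoints. Hence it has long exact sequences, and it has the same compatibility with adjoints as the direct image.

Suppose that the modules of all the $E_0^i(\cT)$ are locally free. Nearby and vanishing cycles commute with proper direct images and with $\otimes\cV$, so
\begin{equation}\label{betti}
E_0^i(\cT)|_{\lambda=1}=\Theta\,\pH^i\bigl(f_*(\rat\cT\otimes\cV)\bigr).
\end{equation}
This identification is functorial and compatible with $\eta$.

\subsection{Weight filtrations}
Let $\cA_j$ be the abelian category of $\cR$-triples $E$ on a point with commuting nilpotent morphisms $N_{j+1},\dots,N_m:E\to E(-1)$. Let $\cP_m(w)$ consist of the pure twistor structures of weight $w$. For $j<m$, define the full subcategory $\cP_j(w)\subseteq\cA_j$ by the condition
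\[\Gr_k^{M(N_{j+1})}E\in\cP_{j+1}(w+k)\quad\text{for all }k.\]

\begin{lemma}\label{weights}
\begin{enumerate}
\item $\cP_j(w)$ is stable under kernels and cokernels. Every morphism from $\cP_j(w)$ to $\cP_j(w')$ with $w>w'$ is zero.
\item A filtered morphism between finitely filtered objects of $\cA_j$ with $\Gr_k\in\cP_j(w+k)$ is strict.
\end{enumerate}
\end{lemma}

\begin{proof}
For a given $j$, (1) implies (2). Indeed, in the spectral sequence of the filtered two-term complex, every differential after the first lowers the weight.

Statement (1) is standard for $j=m$. Assume it for $j+1$. A morphism $u$ in $\cA_j$ preserves the filtration $M=M(N_{j+1})$. If $u$ lies in $\cP_j(w)$, it is strict, so $\Gr^M$ commutes with its kernel and cokernel. The maps $N_{j+1}^k:\Gr_k\to\Gr_{-k}$ remain isomorphisms on both. Hence the induced filtrations are the monodromy filtrations, and both objects lie in $\cP_j(w)$.

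Now let $w>w'$, and suppose that $u(M_k)\subseteq M_{k-r}$ for all $k$, where $r\ge0$. The induced maps $\Gr_k\to\Gr_{k-r}$ lower the weight, so they vanish. By induction on $r$, we get $u=0$.
\end{proof}

Taking successive graded pieces and then joint primitive parts defines functors from $\cP_j(w)$ to pure twistor structures. By the lemma they are exact and jointly faithful, and they are compatible with adjoints. Call a Hermitian duality on $E\in\cP_j(w)$, compatible with the $N_k$, a \emph{polarization} if it polarizes all these primitive parts. Applying the functors shows that (L1) and (L2) hold with $\cP_j$ in place of pure twistor structures.

\begin{prop}\label{HR}
The following hold for $0\le j\le m$.
\begin{enumerate}
\item[$(a)_j$] Let $\cT$ be polarized of weight $w$ and supported on $S_j$. Then $E_j^i(\cT)\in\cP_j(w+i)$, and $\bigoplus_iE_j^i(\cT)$ is polarized Lefschetz for $\eta$.
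\item[$(b)_j$] Let $(\cN,N)$ be a polarized Lefschetz module of weight $w$ supported on $S_j$. Then $M(N)$ induces the monodromy filtration of $N$ on $E_j^i(\cN)$, and
\[\Gr_k^ME_j^i(\cN)\in\cP_j(w+i+k).\]
The sum of these objects is polarized Lefschetz for $(N,\eta)$.
\end{enumerate}
\end{prop}

\begin{proof}
Statement $(a)_m$ follows from Theorem \ref{twist} and (T5).

Assume $(a)_j$, and consider the spectral sequence
\[\mathsf E_1^{-k,i+k}=E_j^i(\Gr_k^M\cN)\Longrightarrow E_j^i(\cN).\]
Apply $(a)_j$ to the primitive parts of $\Gr^M\cN$. We find that $\mathsf E_1^{p,q}\in\cP_j(w+q)$ and that $\mathsf E_1$ is polarized Lefschetz for $(N,\eta)$. The differential $d_1$ commutes with $N$ and $\eta$. It is self-adjoint because the duality of $\cN$ is a filtered morphism. By (L1), $\mathsf E_2$ is polarized Lefschetz.

For $r\ge2$ the differential $d_r$ lowers $q$, so it vanishes by Lemma \ref{weights}. Thus $\mathsf E_2$ is the associated graded of the abutment. Hard Lefschetz for $N$ shows that the abutment filtration is the monodromy filtration. This proves $(b)_j$.

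Finally, $E_{j-1}^i(\cT)=E_j^i(\Theta_{f_j}\cT)$. By (T4), statement $(b)_j$ applies to $\cN=\Theta_{f_j}\cT$, and it gives $(a)_{j-1}$.
\end{proof}

\subsection{Proof of Theorems \ref{A} and \ref{B}}
Write $K=\rat\cT$ with $\cT$ polarized, and put $P^\ell=\pH^\ell(f_*(K\otimes\cV))$. The triples in Proposition \ref{HR} are iterated extensions of pure twistor structures. Their modules are therefore locally free, and \eqref{betti} applies to them.

By $(a)_0$, the map $\eta^\ell:\Theta P^{-\ell}\to\Theta P^\ell$ is an isomorphism. Lemma \ref{faithful} gives (i), and Deligne's criterion \cite{Deligne} gives (ii).

For (iii), let $g\in\cO_{Y,0}$ vanish at $0$. Apply $(b)_0$ to $\psi_{g\circ f}\cT$ and $\phi_{g\circ f}\cT$. By (T4), $\can$ and $\var$ induce maps that lower the monodromy filtrations by one. On the $\eta$-primitive parts of the associated graded objects, these maps satisfy the hypotheses of (L2). Using the Lefschetz decomposition for $\eta$, we obtain
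\[\Gr^ME_0^\ell(\phi_{g\circ f}\cT)=\im\Gr(\can)\oplus\Ker\Gr(\var).\]
Both maps are strict by Lemma \ref{weights}(2). Hence the same decomposition holds before taking $\Gr^M$. By \eqref{betti} and Lemma \ref{faithful},
\begin{equation}\label{split}
\phi_gP^\ell=\im\can\oplus\Ker\var.
\end{equation}
By the splitting criterion \cite[5.1.4]{Saito}, this means that $P^\ell$ is the sum of the intermediate extension of $P^\ell|_{g\ne0}$ and a perverse sheaf supported on $\{g=0\}$.

Choose $g$ not identically zero on any component of maximal dimension of the support, and such that off $\{g=0\}$ the sheaf $P^\ell$ is a shifted local system on a manifold. Then the first summand is a sum of intersection complexes. The second has support of smaller dimension and still satisfies \eqref{split} for every $g$. After finitely many steps we obtain (iii) on one neighborhood of $0$.

If $\cV$ is harmonic on every fibre, then (i) holds over $Y$, and hence so does (ii). The decomposition by strict support is unique, so (iii) globalizes as well. This proves Theorem \ref{A}. Theorem \ref{B} follows from it and Lemma \ref{normal}. \qed

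\section{Necessity of the harmonic metric}\label{s3}

\subsection{Invariant cycles on nodal curves}
Every connected projective nodal curve $X_0$ is the central fibre of a projective family $X\to\Delta$ with $X$ smooth and smooth general fibre. Let $C_v$ be the components of the normalization of $X_0$. A \emph{branch} is a point $p$ of the normalization lying over a node, and $\bar p$ is the other point over that node.

For a local system $\cU$ on $X_0$, choose one branch at each node $e$ and set
\[\Gamma(\cU)=\bigoplus_vH^0(C_v,\cU),\qquad\partial:\Gamma(\cU)\to\bigoplus_e\cU_e,\qquad(\partial s)_e=s(p)-s(\bar p).\]
The kernel of $\partial$ is $H^0(X_0,\cU)$. For $s\in\Gamma(\cU)$ and $t\in\Gamma(\cU^*)$, summing over all branches gives
\begin{equation}\label{lap}
\langle\partial s,\partial t\rangle=\sum_p\langle s(p)-s(\bar p),t(p)\rangle.
\end{equation}

\begin{lemma}\label{criterion}
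Suppose that every invariant class in $H^1(X_t,\cU)$ comes from $X_0$. If $s\in\Gamma(\cU)$ satisfies $\langle\partial s,\partial t\rangle=0$ for all $t\in\Gamma(\cU^*)$, then $\partial s=0$.
\end{lemma}

\begin{proof}
Let $A_e\subset X_t$ be the vanishing annulus of the node $e$. Restriction and extension by zero give maps
\[H^1(X_t,\cU)\xrightarrow{\ c\ }\bigoplus_eH^1(A_e,\cU)\cong\bigoplus_e\cU_e\cong\bigoplus_eH^1_c(A_e,\cU)\xrightarrow{\ v\ }H^1(X_t,\cU).\]
By the Picard--Lefschetz formula, the monodromy is $1\pm vc$. The exact sequence for the complement of the annuli gives $\Ker v=\partial\Gamma(\cU)$. By Poincar\'e duality, $\im c$ is the annihilator of $\partial\Gamma(\cU^*)$.

Thus $\partial s=c(\alpha)$ for some $\alpha$, and $\alpha$ is invariant because $v(\partial s)=0$. So $\alpha$ comes from $X_0$. Such classes vanish on the annuli, and hence $\partial s=0$.
\end{proof}

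Statements (ii) and (iii) for $K=\C_X[2]$ imply the hypothesis of the lemma. Indeed, they express the direct image as a sum of shifts of skyscraper sheaves and of ordinary direct images of local systems on the punctured disc.

\begin{example}\label{ex1}
Let $X_0$ be an irreducible rational curve with two nodes. Let $\cV$ have rank one, with holonomies $\alpha=-1$ and $\beta=3+2\sqrt2$ around the two loops. For dual constant sections $s,t$ on the normalization, we have $\partial s\ne0$ and
\[\langle\partial s,\partial t\rangle=(2-\alpha-\alpha^{-1})+(2-\beta-\beta^{-1})=0.\]
Both $\Gamma(\cV)$ and $\Gamma(\cV^*)$ are one-dimensional. So the local invariant cycle theorem fails for $\cV$, and $f_*\cV$ is not a sum of shifted intersection complexes.
\end{example}

\begin{example}\label{ex2}
Let $X_0$ be the union of two smooth curves $C,C'$ of genus two meeting at one point. Choose $\cV$ of rank two, irreducible on $C'$, and such that on $C$ it is a non-split extension of a non-trivial character by the trivial one. Then $\cV$ is simple on $X$ and on every fibre, and $f_*\cV[2]$ is perverse.

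Blow up $C\times\{0\}$ in $X\times\Delta$, and consider the map from this threefold to $\Delta^2$. By the blow-up formula, $\pH^{-1}$ and $\pH^1$ of the direct image of $\cV[3]$ are skyscraper sheaves with stalks $H^0(C,\cV)=\C$ and $H^2(C,\cV)=0$. So Relative Hard Lefschetz fails.
\end{example}

\subsection{Construction of a metric on a curve}
In the rest of this section we assume that $\cV$ satisfies (c) of Theorem \ref{C}. Thus Lemma \ref{criterion} applies to $\cU=\Hom(\cQ',\cV)$, for every nodal curve $X_0\to Z$ and every harmonic $\cQ'$ on $X_0$. We omit pullbacks from the notation.

\begin{lemma}\label{ss}
The pullback of $\cV$ to a smooth projective curve $C$ is semisimple.
\end{lemma}

\begin{proof}
Otherwise some simple subsystem $\iota:\cQ\hookrightarrow\cV$ is not a direct summand. By Schur's lemma, $t\circ\iota=0$ for every $t:\cV\to\cQ$.

Attach an elliptic curve to $C$ at a point $q$, and contract it in $Z$. Let $\cQ'$ be $\cQ$ on $C$, and $\cQ_q\otimes\chi$ on the elliptic curve, with $\chi$ a non-trivial unitary character. This local system is harmonic. Neither $\cU$ nor $\cU^*$ has a non-zero section on the elliptic curve. The section $s=(\iota,0)$ has $\partial s\neq0$ and $\langle\partial s,\partial t\rangle=\tr(t\circ\iota)=0$ for all $t$. This contradicts Lemma \ref{criterion}.
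\end{proof}

The next lemma produces a null vector of the form \eqref{lap} from any simple local system.

\begin{lemma}\label{null}
Let $\cQ$ be a simple local system on a connected projective nodal curve $C$, semisimple on each component $C_v$ of the normalization. There are a nodal curve $X_0$ obtained by attaching rational curves to $C$, with its contraction $X_0\to C$, a harmonic local system $\cQ'$ on $X_0$, and $s\in\Gamma(\Hom(\cQ',\cQ))$ such that
\[\langle\partial s,\partial t\rangle=0\quad\text{for all }t\in\Gamma(\Hom(\cQ,\cQ')),\]
and one of the following holds.
\begin{enumerate}
\item $\partial s=0$, and $s:\cQ'\to\cQ$ is an isomorphism.
\item $\partial s\ne0$, and no non-zero morphism to $\cQ'$ exists from a local system pulled back from $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: a minimizing metric.} Choose a harmonic metric $h$ on each $\cQ|_{C_v}$, with no condition at the nodes. At a branch $p$ of $C$, define a positive self-adjoint operator $A_p$ on $\cQ_p=\cQ_{\bar p}$ by
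\[h_{\bar p}(x,x')=h_p(A_px,A_px').\]
Then $A_{\bar p}=A_p^{-1}$. Put $F(h)=\sum_p\tr A_p$, summed over all branches. This function is invariant under scaling $h$.

The metrics $h$ form an open cone in a finite-dimensional real vector space. We claim that $F$ attains its infimum. Otherwise a normalized minimizing sequence has a limit that is non-zero, semi-definite and degenerate. The kernels of the limit are local subsystems on the $C_v$. They agree at the nodes, since the $A_p^{\pm1}$ stay bounded. This contradicts the simplicity of $\cQ$. Fix a minimizer $h$.

Let $B_v=\End(\cQ|_{C_v})$. For $p\in C_v$ it is a $*$-subalgebra of $\End(\cQ_p)$. Let $\pi_p$ be the orthogonal projection onto $B_v$ for the trace form; it preserves positivity. Vary $h$ on $C_v$ as $h(e^{r\xi}\cdot,\cdot)$, with $\xi\in B_v$ self-adjoint. The derivative of $F$ at $r=0$ is
\[-\tfrac12\sum_{p\in C_v}\tr\bigl(\xi(A_p-A_p^{-1})\bigr).\]
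It vanishes for all $\xi$, and therefore
\begin{equation}\label{mass}
m_v:=\sum_{p\in C_v}\pi_p(A_p^{-1}-1)=\tfrac12\sum_{p\in C_v}\pi_p(A_p+A_p^{-1}-2)\ \ge0.
\end{equation}

\textbf{Step 2: the local system $\cQ'$.} On $C$, let $\cQ'$ consist of the $\cQ|_{C_v}$, glued by the isometries $A_p:(\cQ_{\bar p},h_{\bar p})\to(\cQ_p,h_p)$. Choose an integer $n$ so large that the operators
\[b_v=1-m_v/n,\qquad\mu_v=b_v^{-1}-1\]
satisfy $b_v>0$ and $0\le\mu_v\le4$. By functional calculus there is a unitary $u_v\in B_v$ with $2-u_v-u_v^{-1}=\mu_v$.

Attach $n$ nodal cubics to each $C_v$, at distinct smooth points of $C$, using a smooth point of each cubic. This defines $X_0$. On the cubic attached at $q$, let $\cQ'$ be the unitary local system with fibre $\cQ_q$ and holonomy $u_v$. The metrics agree at all nodes, so $\cQ'$ is harmonic by Lemma \ref{one}.

\textbf{Step 3: the section.} Let $s$ be the identity on each $C_v$, and $b_v$ on the normalization of each cubic attached to $C_v$. We evaluate \eqref{lap}. At a branch $p$ of $C$, identify $\cQ'_p$ with $\cQ_p$. Then $s(p)-s(\bar p)=1-A_p^{-1}$. Hence the component $t_v\in B_v$ of $t$ is paired with
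\[\sum_{p\in C_v}\pi_p(1-A_p^{-1})+n(1-b_v)=-m_v+m_v=0.\]
The component of $t$ on a cubic is paired with
\[(b_v-1)+b_v(2-u_v-u_v^{-1})=b_v(1+\mu_v)-1=0.\]
So $\langle\partial s,\partial t\rangle=0$ for all $t$.

If every $A_p=1$, then $m_v=0$ and $b_v=u_v=1$, and we are in case (1). Otherwise $\partial s\ne0$. Let $I\subseteq\cQ'$ be the image of a local system pulled back from $C$. Its holonomy on the cubics is trivial, so $m_v$ kills $I|_{C_v}$. Pair \eqref{mass} with the orthogonal projector onto $I|_{C_v}$, which lies in $B_v$. This gives $A_p=1$ on $I_p$ for every $p$. Hence $I|_C$ is also a subsystem of $\cQ$. It is proper because some $A_p\neq1$, and so it is zero. This is case (2).
\end{proof}

\begin{prop}\label{curve}
The pullback of $\cV$ to any connected projective nodal curve $C$ is harmonic.
\end{prop}

\begin{proof}
Let $\cV_0\subseteq\cV$ be a maximal harmonic subsystem on $C$, and suppose that $\cV_0\ne\cV$. Choose $\cV_1\supset\cV_0$ with $\cQ=\cV_1/\cV_0$ simple. By Lemma \ref{ss}, all these local systems are semisimple on the components of the normalization. Take $X_0,\cQ',s$ as in Lemma \ref{null}, and lift $s$ to $\tilde s\in\Gamma(\Hom(\cQ',\cV_1))$.

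The functional $t\mapsto\langle\partial\tilde s,\partial t\rangle$ on $\Gamma(\Hom(\cV_1,\cQ'))$ vanishes on $\Gamma(\Hom(\cQ,\cQ'))$. So it descends to a functional $L$ on $\Gamma(\Hom(\cV_0,\cQ'))$. We claim that $L$ vanishes on $\Ker\partial$. In case (1) of Lemma \ref{null}, this holds because $\partial\tilde s$ takes values in $\Hom(\cQ',\cV_0)$. In case (2), this kernel is zero.

Both $\cV_0$ and $\cQ'$ are harmonic. Taking adjoints therefore gives an antilinear isomorphism
\[\Gamma(\Hom(\cQ',\cV_0))\to\Gamma(\Hom(\cV_0,\cQ')),\qquad\sigma\mapsto\sigma^*,\]
which commutes with $\partial$ and satisfies $\langle\partial\sigma,\partial\sigma^*\rangle=\|\partial\sigma\|^2$. It follows that $L(t)=\langle\partial\sigma,\partial t\rangle$ for some $\sigma\in\Gamma(\Hom(\cQ',\cV_0))$.

Now $\partial(\tilde s-\sigma)$ annihilates $\partial\Gamma(\Hom(\cV,\cQ'))$. By Lemma \ref{criterion}, $\partial(\tilde s-\sigma)=0$. In particular $\partial s=0$, so we are in case (1). Then $\cQ\cong\cQ'$ is harmonic, and $\tilde s-\sigma$ splits $\cV_1\to\cQ$. Hence $\cV_1\cong\cV_0\oplus\cQ$ is harmonic, contradicting maximality.
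\end{proof}

\subsection{Proof of Theorem \ref{C}}
Theorem \ref{A} gives (a)$\Rightarrow$(b). The implication (b)$\Rightarrow$(c) was explained after Lemma \ref{criterion}.

Assume (c). We may suppose that $Z$ is connected and of positive dimension. Let $T=\coprod T_i\to Z$ be a projective resolution. By Bertini's theorem and the Lefschetz theorem, any finite subset of $T_i$ lies on a smooth curve $C_i\subseteq T_i$ with $\pi_1(C_i)\to\pi_1(T_i)$ surjective. By Lemma \ref{ss}, $\cV$ is semisimple on each $T_i$. Restriction to $C_i$ is a bijection on flat endomorphisms, and hence on harmonic metrics.

The harmonic metrics on $T$ form an open cone in a finite-dimensional real vector space. Each $(p,q)\in T\times_ZT$ imposes the linear condition $h_p=h_q$ on this space. Finitely many of these conditions imply all the others. Choose the curves $C_i$ through the finitely many points involved. For each image $x\in Z$ of these points, attach a copy of $\mathbf P^1$ through all the chosen points over $x$, and map it to $x$. We obtain a nodal curve mapping to $Z$.

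By Proposition \ref{curve}, applied to each connected component, $\cV$ has a harmonic metric on this curve. The metric is constant on the attached lines, and on each $C_i$ it comes from a harmonic metric on $T_i$. The resulting metric on $T$ satisfies the chosen conditions, hence all of them. It therefore descends to $Z$, and it is harmonic there by Lemma \ref{one}. This proves (a). \qed

\begin{thebibliography}{99}
\bibitem{Beilinson} A.~Beilinson, \emph{How to glue perverse sheaves}, Lecture Notes in Math. 1289 (1987), 42--51.
\bibitem{BBD} A.~Beilinson, J.~Bernstein, P.~Deligne and O.~Gabber, \emph{Faisceaux pervers}, Ast\'erisque 100, 2nd ed., 2018.
\bibitem{CCDI} B.~Chiarellotto, R.~Coleman, V.~Di Proietto and A.~Iovita, \emph{On $p$-adic invariant cycles theorem}, arXiv:1207.7110.
\bibitem{Corlette} K.~Corlette, \emph{Flat $G$-bundles with canonical metrics}, J. Differential Geom. 28 (1988), 361--382.
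\bibitem{DM} M.~A.~de Cataldo and L.~Migliorini, \emph{The Hodge theory of algebraic maps}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005), 693--750.
\bibitem{Deligne} P.~Deligne, \emph{Th\'eor\`eme de Lefschetz et crit\`eres de d\'eg\'en\'erescence de suites spectrales}, Publ. Math. IH\'ES 35 (1968).
\bibitem{GN} F.~Guill\'en and V.~Navarro Aznar, \emph{Sur le th\'eor\`eme local des cycles invariants}, Duke Math. J. 61 (1990), 133--155.
\bibitem{Hamilton} R.~Hamilton, \emph{Harmonic maps of manifolds with boundary}, Lecture Notes in Math. 471, 1975.
\bibitem{KN} G.~Kempf and L.~Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. 732 (1979), 233--243.
\bibitem{Kenyon} R.~Kenyon, \emph{Spanning forests and the vector bundle Laplacian}, Ann. Probab. 39 (2011), 1983--2017.
\bibitem{M07} T.~Mochizuki, \emph{Asymptotic behaviour of tame harmonic bundles and an application to pure twistor $D$-modules, I, II}, Mem. Amer. Math. Soc. 185 (2007), nos. 869, 870.
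\bibitem{M11} T.~Mochizuki, \emph{Wild harmonic bundles and wild pure twistor $D$-modules}, Ast\'erisque 340, 2011.
\bibitem{M15} T.~Mochizuki, \emph{Mixed twistor $D$-modules}, Lecture Notes in Math. 2125, 2015.
\bibitem{M22} T.~Mochizuki, \emph{$L^2$-complexes and twistor complexes of tame harmonic bundles}, arXiv:2204.10443.
\bibitem{Pridham} J.~P.~Pridham, \emph{Real non-abelian mixed Hodge structures for quasi-projective varieties: formality and splitting}, arXiv:1104.1409.
\bibitem{Sabbah} C.~Sabbah, \emph{Polarizable twistor $\mathcal D$-modules}, Ast\'erisque 300, 2005.
\bibitem{Saito} M.~Saito, \emph{Modules de Hodge polarisables}, Publ. Res. Inst. Math. Sci. 24 (1988), 849--995.
\bibitem{Simpson92} C.~Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES 75 (1992), 5--95.
\bibitem{Simpson11} C.~Simpson, \emph{Local systems on proper algebraic V-manifolds}, arXiv:1010.3363.
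\bibitem{WY} C.~Wei and R.~Yang, \emph{Cohomology of semisimple local systems and the Decomposition theorem}, arXiv:2109.11578.
\end{thebibliography}
\end{document}
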